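\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\operatorname M}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A non-commutative Kolmogorov metric]{Operator-valued and multivariate limit theorems in a non-commutative Kolmogorov metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

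\begin{abstract}
We introduce a Kolmogorov metric for tuples of non-commuting random variables. It tests against all self-adjoint linear pencils of all sizes, is the usual metric for one variable, and controls the distribution of every self-adjoint polynomial. We prove P\'olya's theorem for this metric: convergence in distribution to a tuple of maximal free entropy dimension is automatically uniform. The same holds for asymptotic freeness, as soon as the marginals converge uniformly. We also show that a sum of matrix-valued variables which are free only up to order $k$ lies within Kolmogorov distance $C/k$ of the free sum. The constant is absolute, the order is optimal, and no regularity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In classical probability theory, P\'olya's theorem states that convergence in distribution to a law without atoms is automatically convergence in the Kolmogorov distance $\Delta$. Its quantitative versions, the inequalities of Chebyshev-Markov, Esseen and Erd\H os-Tur\'an, turn information on moments or transforms into estimates of Berry-Esseen type. For a single free variable, tools of this kind lead to optimal rates \cite{CG,MaSa}.

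When Mai and Speicher \cite{MS} took up the multivariate problem, they met three obstacles. There was no multivariate Kolmogorov metric. Their estimates for Cauchy transforms held only near infinity. And moving these estimates to the real axis required regularity of the limit of each polynomial. Much has since been learned about regularity \cite{SS,MSY,BM1}, and Banna and Mai \cite{BM1,BM2} obtained Kolmogorov rates. These results treat one polynomial at a time, with constants and exponents depending on it.

Here we address the three obstacles together. For a self-adjoint element $a$ of a tracial $W^*$-probability space $(\A,\tau)$ put $\nu(a):=\tau[1_{(-\infty,0)}(a)]$. A \textbf{pencil} of size $m$ is an expression
$$L(x)=a_0\otimes1+\sum_{j=1}^d a_j\otimes x_j,\qquad a_j=a_j^*\in\M_m(\C),$$
and $\M_m(\A)$ carries its normalized trace. For self-adjoint $d$-tuples $x$ and $y$, possibly in different spaces, we define
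$$\Delta_m(x,y):=\sup_{L\text{ of size }m}|\nu(L(x))-\nu(L(y))|,\qquad \Delta(x,y):=\sup_{m}\Delta_m(x,y).$$
For $d=1$ this is exactly the Kolmogorov distance. Moreover $\Delta(p(x),p(y))\le m\,\Delta(x,y)$ for every self-adjoint polynomial $p$ with a linearization of size $m$ (Proposition \ref{metric}).

The general idea is the following. The supremum runs over a non-compact family of unbounded dimension, but $\nu$ is invariant under congruence. We show that every pencil is, after an arbitrarily small shift, congruent to one whose operator-valued density at a prescribed scale is of order one in all directions. Finite Fisher information, or freeness, then provides a bounded representative. For this representative, finitely many moments determine $\nu$ approximately, however singular the original distribution was.

Throughout, $C$ denotes absolute constants. Our first theorem is operator-valued.

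\begin{theorem}\label{main-op}
Let $\B\subseteq\A$ be a finite-dimensional unital $*$-subalgebra with trace-preserving conditional expectation $E$. Let $\A_1,\dots,\A_n\supseteq\B$ be von Neumann subalgebras which are \textbf{$k$-wise free} over $\B$, that is,
$$E[c_1\cdots c_r]=0\quad\text{if } 1\le r\le k,\ c_i\in\A_{j_i},\ E[c_i]=0,\ j_i\ne j_{i+1}.$$
Let $X_j\in\A_j$ be self-adjoint, and let $\tilde X_j$ be its copy in the free product of the $\A_j$ with amalgamation over $\B$. Then
$$\Delta(X_1+\dots+X_n,\ \tilde X_1+\dots+\tilde X_n)\le\frac Ck .$$
\end{theorem}

The constant depends neither on $n$, nor on $\B$, nor on the variables, and the order $1/k$ is optimal. The classical counterpart is the theorem that bounded independence fools halfspaces \cite{DGJSV}, where the order is about $k^{-1/2}$.

For the multivariate theorem, let $s$ be a standard free semicircular family, free from $x$. Let $\Phi^*$ be Voiculescu's free Fisher information \cite{Vo}, and let
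$$\delta^\star(x):=d-\liminf_{t\searrow0}t\,\Phi^*(x+\sqrt t\,s)$$
be the free entropy dimension of \cite{CS}. We put
\begin{align*}
J(x)&:=\sup\big\{\limsup\nolimits_n\Delta(y_n,x)\mid y_n\to x\text{ in distribution}\big\},\\
D(x)&:=\inf\{\Delta(x',x)\mid\Phi^*(x')<\infty\}.
\end{align*}
For $d=1$, $J(x)$ is the largest jump of the distribution function.

\begin{theorem}\label{main-multi}
Let $x$ be a self-adjoint $d$-tuple.
\begin{itemize}
\item[(a)] We have $D(x)\le J(x)\le C\,D(x)$ and
$$J(x)\le C\sqrt{d-\delta^\star(x)} .$$
In particular, if $\delta^\star(x)=d$, then $y_n\to x$ in distribution implies $\Delta(y_n,x)\to0$.
\item[(b)] We have $\Delta_m(y_n,x)\to0$ for every $m$ and every sequence $y_n\to x$ if and only if $x$ generates the free field in the sense of \cite{MSY}.
\item[(c)] Let $x_1,\dots,x_d$ be free, with arbitrary distributions, and let $y_n\to x$ in distribution. Then $\Delta(y_n,x)\to0$ if and only if $\Delta(y_{n,j},x_j)\to0$ for each $j$.
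\end{itemize}
\end{theorem}

The square root in (a) is optimal, since for $d=1$ the number $1-\delta^\star(x)$ is the sum of the squared masses of the atoms. Nothing is assumed about the origin of the $y_n$. For instance, independent Wigner matrices converge to $s$ in the metric $\Delta$ almost surely, although the pencils may be much larger than the matrices and may be chosen after seeing them. The free Wasserstein distance has no such automatic convergence \cite{GJNS}. For a single fixed test function, (a) is close to \cite{BM1,MSY} and (c) is close to \cite{ACSY}. The new feature is the uniformity.

For the semicircular limit we obtain the optimal rate in terms of moments.

\begin{theorem}\label{main-moments}
If all joint moments of $y$ and $s$ of order at most $k$ differ by at most $\epsilon$, then $\Delta(y,s)\le C/k+(Cd)^k\epsilon$.
\end{theorem}

This yields the optimal transport of estimates from infinity to the real axis (Corollary \ref{infinity}).

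Several ingredients have precedents. The normalization of Section 3 is in the spirit of operator scaling \cite{GGOW}, which was linked to Fuglede-Kadison determinants in \cite{MS2}. Lemma \ref{fisher} is a resolvent version of estimates in \cite{Vo,Da}. The expansion into reduced words in Lemma \ref{Q} is classical, see \cite{Le}. One-sided polynomial approximation was applied to graphs in \cite{So,Ge}.

Section 2 collects properties of the metric and some elementary inequalities. Section 3 treats the normalization of Cauchy transforms. The three theorems are proved in Section 4.

\section{The Kolmogorov metric in several variables}

All operators are bounded and all traces are faithful, normal and finite. The number $\nu(a)$ is the largest trace of a projection on whose range the quadratic form of $a$ is strictly negative. Hence $\nu$ is decreasing, and
\begin{equation}\label{sylvester}
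\nu(c^*ac)=\nu(a)\ \text{ for invertible }c,\qquad \lim_{\epsilon\searrow0}\nu(a+\epsilon)=\nu(a).
\end{equation}
In particular $\nu$, computed with unnormalized traces, is additive over Schur complements. For $\lambda>0$ we put
$$N_\lambda(a):=\tau\big[\lambda^2(\lambda^2+a^2)^{-1}\big]=\lambda^2\|(i\lambda-a)^{-1}\|_2^2 .$$
This is increasing in $\lambda$, and $N_{K\lambda}\le K^2N_\lambda$ for $K\ge1$.

\begin{proposition}\label{metric}
For $d=1$, $\Delta$ is the Kolmogorov distance. For every self-adjoint polynomial $p$ there is $m$ with $\Delta(p(x),p(y))\le m\,\Delta_m(x,y)$ for all $x,y$. In particular, $\Delta$ is a metric on joint distributions.
\end{proposition}

\begin{proof}
Let $d=1$. Then $\Delta_1$ is the Kolmogorov distance, and $\nu(L(x))=\int\nu(a_0+ta_1)\,d\mu_x(t)$, where $\mu_x$ is the distribution of $x$. For generic $a_0$ the polynomial $\det(a_0+ta_1)$ has only simple zeros. Then $m\,\nu(a_0+ta_1)$ is a constant plus a signed sum of at most $m$ indicator functions of half-lines, so $|\nu(L(x))-\nu(L(y))|\le\Delta_1(x,y)$. A general $a_0$ is approximated from above, using \eqref{sylvester}.

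By the self-adjoint linearization trick \cite[Section 3]{BMS} there is a pencil $L=\left(\begin{smallmatrix}0&u^*\\u&V\end{smallmatrix}\right)$, of some size $m$, such that $V$ has a polynomial inverse and $p=-u^*V^{-1}u$. Then $L(x)-te_{11}$ is congruent to $(p(x)-t)\oplus V(x)$. Also $\nu(V(x))=\nu(V(0))$, because $V(rx)$ is invertible for $0\le r\le1$. The claim follows.
\end{proof}

The next lemma is a consequence of the Blaschke-Potapov factorization. We include the argument.

\begin{lemma}\label{variation}
For self-adjoint $\alpha,a\in\M_m(\C)$, the function $u(t)=(\alpha+ta-i)(\alpha+ta+i)^{-1}$ satisfies $\int_\R\|u'(t)\|_1\,dt\le2\pi$, where $\|\cdot\|_1$ is the normalized trace norm.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $\det(\alpha+ta+i)$ has $m$ simple zeros, no two of them conjugate. Indeed, this fails only on a real algebraic set, which is proper, as $a=1$ and generic $\alpha$ show. Then $u$ is bounded at infinity, satisfies $u(\bar t)^*u(t)=1$, and has $m$ simple poles with residues of rank one.

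Let $\zeta$ be a pole and $P$ the projection onto the range of its residue, and put $\beta(t)=1-P+\frac{t-\zeta}{t-\bar\zeta}P$. The identity $u(\bar t)^*u(t)=1$ gives $Pu(\bar\zeta)=0$. So $\beta u$ is regular at $\zeta$ and $\bar\zeta$, and has the same properties as $u$ with one pole fewer. Thus $u$ is a product of $m$ factors $\beta^{-1}$ and a constant unitary. Each factor is unitary on $\R$ and has variation $2\pi/m$.
\end{proof}

In the following two lemmas the traces need not be normalized.

\begin{lemma}\label{sandwich}
Let $a,a'$ be self-adjoint, $\|a\|\le K$ with $K\ge1$, and $k\geq 1$. If $|\tau(a^r)-\tau(a'^r)|\le\epsilon$ for $0\le r\le2k$, then
$$|\nu(a)-\nu(a')|\le C\,N_{K/k}(a)+C^k\epsilon .$$
\end{lemma}

\begin{proof}
After scaling, $K=1$. By Vaaler's theorem \cite[Theorem 19]{Va}, the indicator function of an arc with endpoints $\vartheta_\pm$ differs from some trigonometric polynomial of degree at most $k$ by at most $F(\vartheta-\vartheta_+)+F(\vartheta-\vartheta_-)$, where
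$$F(\vartheta)=\frac12\Big(\frac{\sin((k+1)\vartheta/2)}{(k+1)\sin(\vartheta/2)}\Big)^2 .$$
We take the arc $\{\cos\vartheta<0\}$, symmetrize in $\vartheta$, and put $t=4\cos\vartheta$. This gives real polynomials $q,f$ of degree at most $k$ with
$$|1_{(-\infty,0)}(t)-q(t)|\le f(t)\le\min\{1,C(kt)^{-2}\}\qquad\text{on }[-4,4].$$
As $|q\pm f|\le3$ on $[-4,4]$, Chebyshev's extremal property gives $|q\pm f|\le3|t/2|^k$ outside. Hence $q_\pm:=q\pm(f+4(t/2)^{2k})$ satisfy $q_-\le1_{(-\infty,0)}\le q_+$ on all of $\R$. Their coefficients have absolute sum at most $C^k$, and $q_+-q_-\le C/(1+k^2t^2)$ on $[-1,1]$. Now evaluate $q_\pm$ at $a$ and $a'$ and take traces.
\end{proof}

\begin{lemma}\label{shrink}
Let $a=b+T$ with $b,T$ self-adjoint and $\|T\|\le K$, and put $c=(1+|b|)^{-1/2}$. Then $\|cac\|\le1+K$ and
$$N_\lambda(cac)\le C(1+K)^4\big(N_\lambda(a)+\lambda^2\tau(1)\big).$$
\end{lemma}

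\begin{proof}
The first bound is clear. For every vector $\xi$,
$$\|c^{-1}\xi\|\le\|\xi\|+\|cb\xi\|\le(1+K)\|\xi\|+\|ca\xi\| .$$
So $c^{-2}\le K'+2ac^2a\le K'+2a^2$ with $K'=2(1+K)^2$. Since $c^{-2}\ge1$,
\begin{align*}
\tau[(\lambda^2+(cac)^2)^{-1}]&=\tau[c^{-2}(\lambda^2c^{-2}+ac^2a)^{-1}]\le K'\tau[(\lambda^2+ac^2a)^{-1}]+2\tau(1),\\
\tau[(\lambda^2+ca^2c)^{-1}]&=\tau[c^{-2}(\lambda^2c^{-2}+a^2)^{-1}]\le K'\tau[(\lambda^2+a^2)^{-1}]+2\tau(1).
\end{align*}
Finally, $ac^2a$ and $ca^2c$ have the same distribution.
\end{proof}

\section{Balanced operators and their Cauchy transforms}

Let $\B\subseteq\A$ and $E$ be as in Theorem \ref{main-op}, and let $G_a(b):=E[(b-a)^{-1}]$ be the $\B$-valued Cauchy transform. For pencils we always take $\B=\M_m(\C)$ and $E=\operatorname{id}\otimes\tau$.

\begin{definition}
Let $0<\lambda\le\frac12$. A self-adjoint $a\in\A$ is \textbf{$\lambda$-balanced} if $1\le-\Im G_a(i\lambda)\le3$ in $\B$.
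\end{definition}

For such $a$ we write $R=(i\lambda-a)^{-1}$, $G=E[R]$ and $H=-\Im G=\lambda E[RR^*]$. Then
\begin{equation}\label{balanced}
\|G^{-1}\|\le1,\qquad\|R\|_2^2\le3/\lambda,\qquad N_\lambda(a)\le3\lambda .
\end{equation}
We denote by $\det a=\exp\tau[\log|a|]$ the Fuglede-Kadison determinant, which is multiplicative.

\begin{lemma}\label{scaling}
Let $a=a^*$ with $\det a>0$, and let $0<\lambda\le\frac12$. There is a positive invertible $c\in\B$ such that $cac$ is $\lambda$-balanced.
\end{lemma}

\begin{proof}
For positive invertible $Y\in\B$ put $a_Y=Y^{-1/2}aY^{-1/2}$ and
$$\Psi(Y):=\log\det(a+iY)=\tau[\log Y]+\tfrac12\tau[\log(1+a_Y^2)] .$$
Then $\Psi(Y)\ge\tau[\log Y]$ and $\Psi(Y)\ge\log\det a$. With $\chi(t)=\log(1+t^2)-3\log t$, a convex combination of these two bounds gives
$$\Psi(Y)+\lambda\tau[\chi(Y)]\ge\lambda\tau[\log(Y+Y^{-1})]+(1-2\lambda)\log\det a .$$
As $\B$ is finite-dimensional, the left side attains its minimum. The derivative of $\Psi$ in a self-adjoint direction $Z\in\B$ is
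$$\Re\tau[iZ(a+iY)^{-1}]=\tau\big[Y^{-1/2}ZY^{-1/2}(1+a_Y^2)^{-1}\big].$$
At the minimum, therefore,
$$E[(1+a_Y^2)^{-1}]=-\lambda Y\chi'(Y)=\lambda(3+Y^2)(1+Y^2)^{-1}.$$
This lies between $\lambda$ and $3\lambda$, so $\lambda a_Y$ is $\lambda$-balanced.
\end{proof}

For every self-adjoint $a$, the function $\epsilon\mapsto\log\det(a+\epsilon)$ is locally integrable, hence finite almost everywhere. Together with \eqref{sylvester} this gives the following.

\begin{corollary}\label{reduction}
Fix $\lambda$ and a reference tuple $x'$. For all $x,y$, the supremum defining $\Delta_m(x,y)$ may be restricted to the pencils $L$ for which $L(x')$ is $\lambda$-balanced.
\end{corollary}

Recall that $\Phi^*(x)=\sum_j\|\xi_j\|_2^2$ if there are conjugate variables $\xi_j\in L^2(W^*(x))$, characterized by $\tau[\xi_jq(x)]=(\tau\otimes\tau)[\partial_jq(x)]$ for all polynomials $q$. Otherwise $\Phi^*(x)=\infty$. One always has $\Phi^*(x+\sqrt t\,s)\le d/t$ \cite{Vo}.

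\begin{lemma}\label{fisher}
Let $\Phi^*(x)<\infty$ and let $L(x)$ be $\lambda$-balanced. Then
$$\|a_j\|\le\|a_jG\|\le\lambda^{-1/2}\|\xi_j\|_2\quad(j\ge1),\qquad\|a_0\|\le2+\lambda^{-1}\sum_{j\ge1}\|a_j\|\|x_j\| .$$
\end{lemma}

\begin{proof}
Expanding in powers of $1/\zeta$ and continuing analytically, we get
$$E[\xi_j(\zeta-L(x))^{-1}]=G_{L(x)}(\zeta)\,a_j\,G_{L(x)}(\zeta)\qquad(\zeta\notin\R).$$
At $\zeta=-i\lambda$ this gives
$$W:=G^*a_jHa_jG=\Im(G^*a_jG^*a_jG)=\Im E[\xi_jR^*a_jG].$$
For a unit vector $v\in\C^m$, the Cauchy-Schwarz inequality in $\C^m\otimes L^2$ yields
$$\langle v,Wv\rangle\le\|\xi_j\|_2\,\|R^*(a_jGv\otimes1)\|=\|\xi_j\|_2\,\lambda^{-1/2}\langle v,Wv\rangle^{1/2}.$$
So $W\le\|\xi_j\|_2^2/\lambda$. The first claim follows from $H\ge1$ and $\|G^{-1}\|\le1$. The second follows from $(i\lambda-a_0)G=1+\sum_ja_jE[x_jR]$.
\end{proof}

We will use three known facts about freeness over $\B$.

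\smallskip
(F1) If $S=X_1+\dots+X_n$ with free self-adjoint summands, there are $\B$-valued analytic functions $\omega_j$ on the upper half-plane such that, with $G=G_S(\zeta)$,
$$G_{X_j}(\omega_j)=G,\qquad\sum_j(\omega_j-G^{-1})=\zeta-G^{-1},\qquad\Im\zeta\le\Im\omega_j\le\Im G^{-1}.$$
Moreover $\omega_j-G^{-1}$ stays bounded as $\zeta\to i\infty$. See \cite[Section 2]{BMS} for $n=2$; the general case follows by induction.

(F2) If $S$ is $\B$-valued semicircular with covariance $\eta$ and free from $a$, then $G_{a+S}(b)=G_a\big(b-\eta(G_{a+S}(b))\big)$ \cite[Chapter 10]{Mi}.

(F3) If $c_j$ are free, centered and self-adjoint, then $\|\sum_jc_j\|\le\max_j\|c_j\|+2\|\sum_jE[c_j^2]\|^{1/2}$ \cite[Proposition 7.1]{Ju}.

\section{Limit theorems}

\subsection{Setting and first estimates}\label{setting}

Let $\A_1,\dots,\A_n$ be free over $\B$ and let $X_j\in\A_j$ be self-adjoint. Suppose that $S=\sum_jX_j$ is $\lambda$-balanced, with $R,G,H$ as above. We put
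$$\sigma_j:=\omega_j(i\lambda)-G^{-1},\qquad w_j:=X_j-\Re\sigma_j,\qquad h_j:=-\Im\sigma_j .$$
By (F1) and \eqref{balanced},
\begin{equation}\label{centering}
S=\sum_{j=1}^nw_j-\Re G^{-1},\qquad h_j\ge0,\qquad\sum_{j=1}^nh_j\le1 .
\end{equation}
Matrices over $\A$ with indices $0,\dots,n$ are given the \emph{unnormalized} trace $\operatorname{Tr}\otimes\tau$. With $w_0:=1$ we define
$$Q:=(w_jRw_l)_{j,l=0}^n+\diag(0,w_1,\dots,w_n).$$

\begin{lemma}\label{Q}
We have $\|Q\|_2^2\le C/\lambda$.
\end{lemma}

\begin{proof}
For the moment, replace $i\lambda$ by any $\zeta$ in the upper half-plane, and put $v_j=X_j-\omega_j+G^{-1}$. By (F1), $R=(G^{-1}-\sum_jv_j)^{-1}$. With $T_{jl}:=v_jRv_l+\delta_{jl}v_j$ for $j,l\ge1$, the resolvent identity gives
\begin{equation}\label{T}
R=G+\sum_{j,l}GT_{jl}G,\qquad v_jR=\sum_lT_{jl}G,\qquad Rv_l=\sum_jGT_{jl}.
\end{equation}
Let $\mathcal H_{jl}\subseteq L^2(\A)$ be the closed span of the alternating products of centered elements that begin in $\A_j$ and end in $\A_l$. By freeness these $\B$-bimodules are orthogonal to each other and to $\B$.

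We claim that $T_{jl}\in\mathcal H_{jl}$. For $\zeta=it$ with $t$ large, expand $R$ in a Neumann series and collect runs of equal indices. This gives
$$T_{jl}=\sum_{j=j_1\ne j_2\ne\dots\ne j_r=l}\theta_{j_1}G\theta_{j_2}\cdots G\theta_{j_r},\qquad\theta_j:=\sum_{r\ge0}v_j(Gv_j)^r\in\A_j .$$
Since $G+G\theta_jG=(\omega_j-X_j)^{-1}$ has expectation $G$, each $\theta_j$ is centered. The claim follows for these $\zeta$, and by analyticity for all $\zeta$.

Now take $\zeta=i\lambda$. By \eqref{T} and orthogonality, $\sum_{j,l}\|GT_{jl}G\|_2^2\le\|R\|_2^2$. As $\|G^{-1}\|\le1$, each of
$$\sum_{j,l}\|T_{jl}\|_2^2,\qquad\sum_j\|v_jR\|_2^2,\qquad\sum_l\|Rv_l\|_2^2$$
is at most $\|R\|_2^2$. So the matrix $Q'$, defined like $Q$ with $v_j$ in place of $w_j$, satisfies $\|Q'\|_2\le2\|R\|_2$. We have $w_j=v_j-ih_j$. If $h$ is the column $(h_j)_{j\geq 1}$, then
$$Q=\begin{pmatrix}1&0\\-ih&1\end{pmatrix}Q'\begin{pmatrix}1&-ih^*\\0&1\end{pmatrix}-i\diag(0,h_1,\dots,h_n).$$
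Since $\sum_jh_j^2\le1$, we get $\|Q\|_2\le8\|R\|_2+1$, and \eqref{balanced} finishes the proof.
\end{proof}

For $j\ge1$ we put $\phi_j:=\min\{|w_j|,1\}$, and
$$\Lambda:=25+\sum_{j=1}^nE[\phi_j^2]\in\B,\qquad\Gamma:=\diag(\Lambda^{1/2},1,\dots,1).$$

\begin{lemma}\label{Lambda}
We have $\frac12\Lambda\le25+\sum_j\phi_j^2\le\frac32\Lambda$. Moreover $\tau(\Lambda)\le C$ and $\|\Gamma Q\Gamma\|_2^2\le C/\lambda$.
\end{lemma}

\begin{proof}
The elements $c_j=\Lambda^{-1/2}(\phi_j^2-E[\phi_j^2])\Lambda^{-1/2}$ satisfy $\|c_j\|\le\frac1{25}$ and $\sum_jE[c_j^2]\le\frac1{25}$. By (F3), $\|\sum_jc_j\|\le\frac12$, which is the first claim. Consequently, for every element or row $\xi$,
\begin{equation}\label{weight}
\|\Lambda^{1/2}\xi\|_2^2\le50\|\xi\|_2^2+2\sum_j\|\phi_j\xi\|_2^2 .
\end{equation}
Taking $\xi=R$ and using $\phi_j^2\le w_j^2$, we get
$$\tau(\Lambda)\le\tau(\Lambda H)=\lambda\|\Lambda^{1/2}R\|_2^2\le50\lambda\|Q\|_2^2\le C .$$

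Let $Q_j$ be the $j$-th row of $Q$ and $e_j$ the $j$-th unit row. Write $\phi_j=k_jw_j$ with a contraction $k_j$. Then $\phi_jQ_0=k_jQ_j-\phi_je_j$, so \eqref{weight} gives
$$\|\Lambda^{1/2}Q_0\|_2^2\le C\big(\|Q\|_2^2+\tau(\Lambda)\big)\le C/\lambda .$$
In the same way, the zeroth column satisfies $\sum_{j\ge0}\|w_jR\Lambda^{1/2}\|_2^2\le C/\lambda$. Finally, \eqref{weight} with $\xi=R\Lambda^{1/2}$ bounds the remaining entry $\Lambda^{1/2}R\Lambda^{1/2}$ in terms of this column.
\end{proof}

\subsection{Proof of the operator-valued theorem}

We now linearize $S$ in such a way that the large values of the summands enter through their reciprocals. Fix $\kappa\in[1,2]$ and put
$$f_1(t)=t\,1_{|t|\le\kappa},\qquad f_2(t)=1_{|t|>\kappa},\qquad f_3(t)=t^{-1}1_{|t|>\kappa}.$$
For invertible $c\in\B$ let
\begin{equation}\label{A}
A_c:=\begin{pmatrix}
c^*\big(\sum_jf_1(w_j)-\Re G^{-1}\big)c&c^*f_2(w_1)&\cdots&c^*f_2(w_n)\\
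f_2(w_1)c&-f_3(w_1)&&0\\
\vdots&&\ddots&\\
f_2(w_n)c&0&&-f_3(w_n)
\end{pmatrix}.
\end{equation}
We regard $A_c$ as an element of the corner of $\M_{n+1}(\A)$ cut out by the projection $P=\diag(1,f_2(w_1),\dots,f_2(w_n))$. In this corner the lower right block is invertible, and by \eqref{centering} its Schur complement is $c^*Sc$. Hence
\begin{equation}\label{inertia}
\nu(A_c)=\nu(S)+\sum_{j=1}^n\tau[1_{(\kappa,\infty)}(w_j)].
\end{equation}
Once $G$ and the $\sigma_j$ are fixed, \eqref{A} and \eqref{inertia} make sense for any self-adjoint $X_1,\dots,X_n$, free or not.

\begin{proposition}\label{normal}
In the setting of Section \ref{setting} there is an invertible contraction $c\in\B$ with $\|A_c\|\le C$ and $N_\lambda(A_c)\le C\lambda$.
\end{proposition}

\begin{proof}
First let $A:=A_{\Lambda^{-1/2}}$, and write $A=\diag(b,0,\dots,0)+T$ with $b=E[A_{00}]$. We have $f_1(w_j)^2\le4\phi_j^2$, $f_2(w_j)\le\phi_j^2$ and $|f_3|\le1$. So the entry $T_{00}$ is bounded by (F3), and the rest of the zeroth row and column by the first claim of Lemma \ref{Lambda}. Thus $\|T\|\le C$. Also $(\operatorname{Tr}\otimes\tau)(P)\le\tau(\Lambda)\le C$.

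With $\Pi=\diag(\Lambda^{-1},0,\dots,0)$, the Schur complement formula gives
$$(i\lambda\Pi-A)^{-1}=P\,\Gamma Q\Gamma P .$$
As $0\le\Pi\le1$, the resolvent identity shows $\|(i\lambda-A)^{-1}\|_2\le2\|(i\lambda\Pi-A)^{-1}\|_2$. Hence $N_\lambda(A)\le C\lambda$ by Lemma \ref{Lambda}. By Lemma \ref{shrink}, $c=\Lambda^{-1/2}(1+|b|)^{-1/2}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-op}]
We may assume $k\ge2$. Put $S=\sum_jX_j$, $\tilde S=\sum_j\tilde X_j$ and $\lambda=1/k$. A real constant can be absorbed into $X_1$, so it suffices to bound $|\nu(S)-\nu(\tilde S)|$. By \eqref{sylvester} and Lemma \ref{scaling}, we may shift $X_1$ and apply one congruence from $\B$ to all summands, and so assume that $\tilde S$ is $\lambda$-balanced.

Proposition \ref{normal}, applied to the $\tilde X_j$, gives an operator $\tilde A$. Let $A$ be given by \eqref{A} with the same $G,\sigma_j,c$, but with $X_j$ in place of $\tilde X_j$. By \eqref{inertia},
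$$\nu(S)-\nu(\tilde S)=\nu(A)-\nu(\tilde A).$$
The entries of $A$ are sums of elements of $\bigcup_j\A_j$. By the usual centering and induction on the length, $k$-wise freeness implies that a product of at most $k$ such elements has the same trace as in the free product. So the moments of $A$ and $\tilde A$ agree up to order $k$. Lemma \ref{sandwich}, with $\lfloor k/2\rfloor$ in place of $k$, now gives $|\nu(A)-\nu(\tilde A)|\le CN_\lambda(\tilde A)\le C/k$.
\end{proof}

\begin{corollary}\label{consequences}
\begin{itemize}
\item[(a)] Let $y_1,\dots,y_d$ generate $k$-wise free von Neumann algebras over $\C$, and let $\tilde y$ be the free tuple with the same marginals. Then $\Delta(y,\tilde y)\le C/k$.
\item[(b)] If in addition the $y_j$ are identically distributed with mean $0$, variance $1$ and moments $m_3,m_4$, then
$$\Delta\Big(\frac{y_1+\dots+y_d}{\sqrt d},s_1\Big)\le C\Big(\frac{|m_3|+\sqrt{m_4}}{\sqrt d}+\frac1k\Big).$$
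\item[(c)] Let $X$ be a Hermitian matrix whose off-diagonal entries are supported on a connected graph of girth $g$. The eigenvalue distribution of $X$ is within Kolmogorov distance $C/g$ of the density of states of the lift of $X$ to the universal cover.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) holds because $k$-wise freeness passes to matrices, over $\B=\M_m(\C)$. Part (b) follows from (a) and the free Berry-Esseen theorem \cite{CG}.

For (c), let $\B$ be the diagonal matrices. For each edge $\{u,v\}$, take the algebra generated by $\B$ and the matrix unit $e_{uv}$. The expectation of an alternating centered product is a sum over closed non-backtracking walks. So these algebras are $(g-1)$-wise free, and their lifts to the cover are free. Finally, $X$ is a sum of self-adjoint elements of these algebras.
\end{proof}

A cycle of length $g$ has distance at least $1/(2g)$ from the arcsine law, so the order in Theorem \ref{main-op} is optimal. In (c), the weights and degrees are arbitrary, and the limit may have atoms or an unbounded density. The earlier bounds of order $1/g$ in \cite{So,Ge} rely on a bounded density.

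\subsection{Application to the multivariate situation}

\subsubsection{P\'olya's theorem and free entropy dimension}

\begin{proof}[Proof of Theorem \ref{main-multi}(a)]
Let $\Phi^*(x')<\infty$, and let $\mathcal L$ be the set of pencils, of all sizes, for which $L(x')$ is $\lambda$-balanced. By Lemma \ref{fisher} their coefficients are uniformly bounded. Hence $\|L(x)\|\le K$ on $\mathcal L$ for some $K\ge1$. If $y_n\to x$ in distribution, then each moment of $L(y_n)$ converges to that of $L(x)$, uniformly on $\mathcal L$. Corollary \ref{reduction} and Lemma \ref{sandwich}, with $k\ge K/\lambda$, give
\begin{equation}\label{J}
J(x)\le C\sup_{L\in\mathcal L}N_\lambda(L(x)).
\end{equation}

The distributions of $L(x)$ and $L(x')$ have Kolmogorov distance at most $\Delta(x,x')$. So $N_\lambda(L(x))\le3\lambda+2\Delta(x,x')$, and $\lambda\to0$ gives $J(x)\le CD(x)$. The sequence $y_n=x+n^{-1/2}s$ shows $D(x)\le J(x)$.

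Now let $d-\delta^\star(x)<\lambda^2\le\frac14$. Choose $t>0$ such that $x'=x+\sqrt t\,s$ satisfies $t\,\Phi^*(x')\le\lambda^2$. Let $L\in\mathcal L$ and $G=G_{L(x')}(i\lambda)$. By (F2),
$$G=E[R_\omega],\qquad R_\omega:=(\omega-L(x))^{-1},\qquad\omega:=i\lambda-t\sum_{j\ge1}a_jGa_j .$$
We have $\Im\omega\ge\lambda$, so $\lambda\|R_\omega\|_2^2\le-\Im\tau(G)\le3$. By Lemma \ref{fisher},
$$\|\omega-i\lambda\|\le t\,\Phi^*(x')/\lambda\le\lambda .$$
The resolvent identity gives $\|(i\lambda-L(x))^{-1}\|_2\le2\|R_\omega\|_2$, so $N_\lambda(L(x))\le12\lambda$. Now \eqref{J} yields $J(x)\le C\lambda$. If $d-\delta^\star(x)\ge\frac14$, the bound is trivial.
\end{proof}

A square matrix of polynomials is \emph{full} if it does not factor through a smaller size. By \cite{MSY}, $x$ generates the free field if and only if every full linear matrix is injective at $x$, and this holds whenever $\Phi^*(x)<\infty$. By hermitization it is enough to consider pencils.

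\begin{proof}[Proof of Theorem \ref{main-multi}(b)]
Let $x$ generate the free field and let $y_n\to x$. Consider pencils $L_n$ of size $m$ such that $L_n(s)$ is $\frac1{4m}$-balanced. By Lemma \ref{fisher} we may pass to a subsequence with $L_n\to L$. By \eqref{balanced}, the kernel of $L(s)$ has trace less than $1/m$. So $L$ is full, and $L(x)$ is injective. The distributions of $L_n(y_n)$ and $L_n(x)$ both converge weakly to that of $L(x)$, which has no atom at $0$. Hence $\nu(L_n(y_n))-\nu(L_n(x))\to0$, and Corollary \ref{reduction} gives $\Delta_m(y_n,x)\to0$.

Conversely, take $y_n=x+n^{-1/2}s$ and a full pencil $L$. Then $\nu(L(y_n))+\nu(-L(y_n))=1$. If $\Delta_m(y_n,x)\to0$ for all $m$, the same identity holds at $x$, so $L(x)$ is injective.
\end{proof}

\subsubsection{Asymptotically free tuples}

\begin{proof}[Proof of Theorem \ref{main-multi}(c)]
Necessity is clear. For sufficiency, fix $\lambda$ and let $L_n$ be pencils of arbitrary sizes such that $L_n(x)$ is $\lambda$-balanced. By Corollary \ref{reduction}, it is enough to find a subsequence along which
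\begin{equation}\label{goal}
\limsup_n|\nu(L_n(y_n))-\nu(L_n(x))|\le C\lambda .
\end{equation}

(i) We apply Section \ref{setting} to $L_n(x)$, with $d$ summands and the constant term absorbed into the first. Then $w_j=w_{n,j}(x_j)$, where $w_{n,j}(t)=\alpha_{n,j}+ta_{n,j}$ is a pencil in one variable. Pass to a subsequence along which the distribution of each $w_{n,j}(x_j)$ converges weakly on the circle $\R\cup\{\infty\}$. Choose $\kappa\in[1,2]$ such that $\pm\kappa$ are not atoms of these limits. By Proposition \ref{metric},
\begin{equation}\label{marginals}
\Delta\big(w_{n,j}(y_{n,j}),w_{n,j}(x_j)\big)\le\Delta(y_{n,j},x_j)\to0 .
\end{equation}

Let $A_n(x)$ be the operator from Proposition \ref{normal}. Define $A_n(y_n)$ by the same formula \eqref{A}, with $y_{n,j}$ in place of $x_j$. By \eqref{inertia}, \eqref{marginals} and Lemma \ref{sandwich}, the bound \eqref{goal} follows if, for each $r\ge0$, the $r$-th moments of $A_n(y_n)$ and $A_n(x)$ differ by $o(1)$. These moments are sums of boundedly many traces of products, of bounded length, whose factors are contractions from $\B$ and operators $f_i(w_{n,j})$.

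(ii) The functions $f_i$ are bounded, and continuous on $\R\cup\{\infty\}$ except at $\pm\kappa$. By the choice of $\kappa$ and \eqref{marginals}, we may replace them in both models by uniformly bounded Laurent polynomials in the Cayley transforms
$$u_{n,j}=(w_{n,j}-i)(w_{n,j}+i)^{-1}.$$
The $L^2$-error can be made arbitrarily small for all large $n$.

(iii) Given $\epsilon>0$, partition $\R$ into finitely many points and open intervals, such that each interval has $\mu_{x_j}$-measure at most $\epsilon$ for all $j$. Replace $u_{n,j}(t)$ by the step function obtained by freezing $t$ in each cell. By Lemma \ref{variation}, the $L^1$-error is at most $2\pi\epsilon+o(1)$ in both models, whatever the size of $L_n$.

(iv) We are left with fixed finite families of joint moments of the spectral projections $1_I(y_{n,j})$, respectively $1_I(x_j)$, of the cells $I$. They enter with the same bounded coefficients in both models, so it remains to see that they converge. For even $r$, approximate $1_I$ in $L^r(\mu_{x_j})$ by a polynomial $q$. Convergence in moments and in Kolmogorov distance gives
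$$\int|1_I-q|^r\,d\mu_{y_{n,j}}\to\int|1_I-q|^r\,d\mu_{x_j}.$$
H\"older's inequality and the convergence $y_n\to x$ complete the proof.
\end{proof}

\subsubsection{From infinity to the real axis}

\begin{proof}[Proof of Theorem \ref{main-moments}]
We may assume $k\ge2$ and, by Corollary \ref{reduction}, that $L(s)$ is $\lambda$-balanced with $\lambda=1/k$. By (F2), $G^{-1}=i\lambda-a_0-\sum_{j\ge1}a_jGa_j$. Therefore
$$\sum_{j\ge1}a_j^2\le\sum_{j\ge1}a_jHa_j\le\Im G^{-1}\le1,$$
and so $\|\sum_{j\ge1}a_j\otimes s_j\|\le2$. Lemma \ref{shrink} with $b=a_0$ gives a congruent pencil $L'$ with contractive coefficients, $\|L'(s)\|\le3$ and $N_\lambda(L'(s))\le C\lambda$. The moments of $L'(y)$ and $L'(s)$ of order at most $k$ differ by at most $(d+1)^k\epsilon$. Now apply Lemma \ref{sandwich} with $\lfloor k/2\rfloor$.
\end{proof}

\begin{corollary}\label{infinity}
Fix $\zeta\in\C$ with $|\zeta|>d\max_j\{2,\|y_j\|\}$, and let $0<\epsilon\le\frac12$. Suppose that
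$$\big\|G_{\sum_ja_j\otimes y_j}(\zeta)-G_{\sum_ja_j\otimes s_j}(\zeta)\big\|\le\epsilon$$
for all $m$ and all contractions $a_j\in\M_m(\C)$. Then $\Delta(y,s)\le C'/\log(1/\epsilon)$, where $C'$ depends only on $d$ and $\zeta$.
\end{corollary}

\begin{proof}
For a word $j_1\dots j_r$ take $m=r+1$ and $a_j=\sum_{l:\,j_l=j}e_{l,l+1}$. The $(1,r+1)$-entry of the Cauchy transform is then $\zeta^{-r-1}\tau(y_{j_1}\cdots y_{j_r})$. So the moments of order at most $k$ differ by at most $\epsilon|\zeta|^{k+1}$. Apply Theorem \ref{main-moments}, with $k$ a small multiple of $\log(1/\epsilon)$.
\end{proof}

Both this corollary and Theorem \ref{main-moments} have the optimal order, already for $d=1$. Indeed, the Gaussian quadrature of the semicircle law with $k$ nodes matches its moments up to order $2k-1$, and has Kolmogorov distance at least $1/(2k)$ from it. The transfer theorem recalled in \cite[Section 4.3.2]{MS} gives $(\log(1/\epsilon))^{-\beta}$ for $\beta<1$, for a single limit with a Lipschitz distribution function. Corollary \ref{infinity} uses the matrix-valued transforms instead. It covers all polynomials at once, with $\beta=1$ and without any regularity.

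\begin{remark}
Two questions remain open. We do not know whether generating the free field already implies $J(x)=0$. Nor do we know the true order of $\Delta(y,s)$ for a tuple $y$ of $N\times N$ Wigner matrices, where Theorem \ref{main-moments} can give at best a logarithmic rate. For one fixed polynomial in such matrices far finer information is available \cite{GHW}, but it is not uniform in the size of the pencil.
\end{remark}

\end{document}
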